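\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm\\ for the regret in repeated games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal almost sure rate in Hannan's theorem. In every finite repeated game the minimax realized regret obeys a law of the iterated logarithm with an explicit constant. For almost every game without a dominant action we obtain the exact integral test, which is that of a Brownian motion of dimension at least two. For prediction with four or more experts all such tests fail, and we find the order of the correction that replaces them.
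\end{abstract}

\section{Main Result}
Let $\ell=(\ell_{ij})_{i\in\cI,\,j\in\cJ}$ be a finite real matrix. In round $n$ Learner draws a row $i_n$ and Reality simultaneously draws a column $j_n$. Both may randomize, using the whole past. The (realized) regret of Learner is
\[
R_n:=\sum_{t=1}^n\ell_{i_tj_t}-\min_{k\in\cI}\sum_{t=1}^n\ell_{kj_t}.
\]
We say that a player can \emph{force} an event if one of that player's strategies gives it probability one against every strategy of the opponent. Hannan \cite{Hannan} and Blackwell \cite{Blackwell} proved that Learner can force $\limsup R_n/n\le0$. This is a strong law of large numbers for a process steered by two opposed players.

For sums of independent variables, the strong law is refined by the law of the iterated logarithm (LIL) and then by the Erd\H{o}s--Feller--Kolmogorov--Petrowsky test (EFKP-LIL); see Erd\H{o}s \cite{Erdos} and Feller \cite{Feller43}. Strassen \cite{Strassen} and Einmahl and Mason \cite{EM} carried the test over to martingales. Sasai, Miyabe and Takemura \cite{SMT} proved it for self-normalized martingales, in a game of Shafer and Vovk \cite{SV} where the increments are chosen by a single player.

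For two players much less is known. Fabian and Hannan \cite{FH} obtained the almost sure bound $o(\sqrt{n(\ln n)^{1+\epsilon}})$. The usual argument splits $R_n$ into a term of order $\sqrt n$ and the martingale created by Learner's randomization, which gives $O(\sqrt{n\ln\ln n})$; see \cite[Chapter 4]{CL}, and \cite{CMS,Bal} for bounds in terms of the variance of this martingale. Harvey, Liaw, Perkins and Randhawa \cite[Appendix C]{HLPR} gave a lower bound of order $\sqrt{n\ln\ln n}$ for two experts. The difficulty in going further is that both players influence the variance, and that Learner can trade variance for drift. To our knowledge even the constant in the LIL has not been identified for a general game. Here we find the constant for all games and the integral test for almost all of them.

Write $\Delta_\cI,\Delta_\cJ$ for the sets of mixed actions and $\ell_i$ for the $i$-th row. For $a\in\mathbb{R}^\cI$ let $\ell_a:=\sum_ia_i\ell_i$, with entries $\ell_{aj}$. For $u\in\Delta_\cI$ and $q\in\Delta_\cJ$ put $\|f\|_q^2:=\sum_jq_jf_j^2$ and
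\begin{gather*}
r(u,q):=q\cdot\ell_u-\min_iq\cdot\ell_i,\qquad P_u:=\{p\in\Delta_\cI\mid\ell_p\le\ell_u\text{ entrywise}\},\\
v(u,q):=\sum_iu_i\|\ell_i-\ell_u\|_q^2,\qquad V(u,q):=\min_{p\in P_u}\sum_ip_i\|\ell_i-\ell_u\|_q^2\le v(u,q).
\end{gather*}
The set $\cB:=\{(u,q)\mid r(u,q)=0\}$ consists of the pairs in which $u$ is a best response to $q$. Our constant is the largest variance that Learner cannot avoid when playing a best response:
\begin{equation}\label{eq:sigma}
\sigma^2:=\max_{(u,q)\in\cB}V(u,q).
\end{equation}
If some row is dominant, that is, entrywise at most every other row, then Learner can keep $R_n=0$. We exclude this case throughout. Then $\sigma>0$ by Lemma \ref{lem:critical}.

We call the game \emph{regular of order $m$} if the following conditions hold.
\begin{enumerate}
\item[(R1)] $v$ has a unique maximizer $(p^*,q^*)$ on $\cB$, and the support of $p^*$ has $m$ elements.
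\item[(R2)] The rows which are best responses to $q^*$ are affinely independent on the support of $q^*$.
\item[(R3)] $\|\ell_i-\ell_{p^*}\|^2_{q^*}<v(p^*,q^*)$ for each such row with $p_i^*=0$.
\end{enumerate}
In that case $\sigma^2=v(p^*,q^*)$ and $m\ge2$. Outside a closed set of Lebesgue measure zero, every matrix without a dominant row is regular (Proposition \ref{prop:generic}). For a positive non-decreasing function $\psi$ define
\[
I_m(\psi):=\int_1^\infty\psi(t)^me^{-\psi(t)^2/2}\,\frac{dt}{t}.
\]
Below, $a.a.$ means ``for all sufficiently large $n$'', $i.o.$ means ``for infinitely many $n$'', and $\ln_k$ is the $k$-fold iterated logarithm.

\begin{theorem}\label{th:main}
Let the game be regular of order $m$, and let $\psi$ be positive and non-decreasing.

If $I_m(\psi)<\infty$, then Learner can force
\begin{equation}\label{eq:validity}
R_n<\sigma\sqrt n\,\psi(n)\quad a.a.
\end{equation}
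If $I_m(\psi)=\infty$, then Reality can force
\begin{equation}\label{eq:sharpness}
R_n\ge\sigma\sqrt n\,\psi(n)\quad i.o.
\end{equation}
\end{theorem}

As in \cite{SV,SMT}, the first half is referred to as the \emph{validity} and the second as the \emph{sharpness}.

The test for a random walk with bounded steps is $I_1$, and so is the test for the maximum of finitely many such walks. In contrast, $I_m$ is the test for the norm of an $m$-dimensional Brownian motion. For $\psi^2=2\ln_2n+a\ln_3n$, Learner succeeds exactly when $a>m+2$.

Every order $m\ge2$ occurs. For the $m\times m$ identity matrix we have $v(u,q)=(1-\sum_iu_i^2)\min_jq_j$ on $\cB$, so this game is regular of order $m$ with $\sigma^2=(m-1)/m^2$. The case $m=2$ is the prediction of a binary sequence. Rock-paper-scissors with losses $0,\pm1$ is regular of order $3$ with $\sigma^2=2/3$.

For arbitrary games we have the following bounds.

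\begin{theorem}\label{th:all}
In every game Reality can force \eqref{eq:sharpness} whenever $I_2(\psi)=\infty$, and there is a constant $K$ such that Learner can force
\begin{equation}\label{eq:all}
R_n<\sigma\sqrt{n\big(2\ln_2n+K(\ln_2n)^{1/3}\big)}\quad a.a.
\end{equation}
In particular, Learner can force $\limsup R_n/\sqrt{2n\ln_2n}\le\sigma$, and Reality can force the reverse inequality.
\end{theorem}

The lower bound is exact for binary prediction. The upper bound has the right order for prediction with expert advice, which is the game $\cJ=\{0,1\}^\cI$, $\ell_{ij}=j_i$. There $\sigma=1/2$. With two experts this game is regular of order $2$.

\begin{theorem}\label{th:experts}
In prediction with four or more experts, Reality can force
\[
R_n\ge\frac12\sqrt{n\Big(2\ln_2n+\frac13(\ln_2n)^{1/3}\Big)}\quad i.o.
\]
\end{theorem}

Hence no test $I_m$ describes that game, and some regularity is necessary in Theorem \ref{th:main}. For games which are not regular, such as the one with three experts, we do not obtain an exact test.

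Section \ref{sec:prelim} contains the facts about a single round. Learner's strategies are constructed in Section \ref{sec:validity} and Reality's in Section \ref{sec:sharpness}. The letters $K$ and $c$ denote positive constants which depend only on the game and may change from line to line. The Euclidean norm is $|\cdot|$, and $\one$ is the vector of ones.

\section{Preliminaries on Repeated Games}\label{sec:prelim}
Let $g_{ij}\in\mathbb{R}^\cI$ have the coordinates $\ell_{ij}-\ell_{kj}$, $k\in\cI$.
\begin{quote}
{\sc Repeated Game with Loss Matrix $\ell$}\\
\textbf{Players}: Learner, Reality\\
\textbf{Protocol}:\\
\hspace*{5mm}$S_0:=0\in\mathbb{R}^\cI$.\\
\hspace*{5mm}FOR $n=1,2,\ldots$:\\
\hspace*{10mm}Learner chooses $p_n\in\Delta_\cI$ and Reality chooses $q_n\in\Delta_\cJ$.\\
\hspace*{10mm}$i_n\sim p_n$ and $j_n\sim q_n$ are drawn independently and shown to both.\\
\hspace*{10mm}$S_n:=S_{n-1}+g_{i_nj_n}$.
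\end{quote}
A strategy gives the mixed action as a function of the past draws, and $\cF_n$ is generated by the draws up to round $n$. The regret $R_n$ is the largest coordinate of $S_n$. For $u\in\Delta_\cI$ we write
\[
y^u_{ij}:=u\cdot g_{ij}=\ell_{ij}-\ell_{uj}.
\]
For a function $F$ of $(i,j)$ let $\val F:=\min_p\max_q\E_{p,q}F=\max_q\min_p\E_{p,q}F$. To bound $\val F$ from above it is enough to reply to each $q$ separately, a standard use of the minimax theorem in online learning (cf.\ \cite{RST}). Building sub- and supermartingales from such one-round values goes back to Milnor and Shapley \cite{MS}.

\subsection{Critical pairs}
Call $(p^*,q^*)\in\cB$ \emph{critical} if $v(p^*,q^*)=V(p^*,q^*)=\sigma^2$. We will use the following observation:
\begin{equation}\label{eq:same}
(u,q)\in\cB,\ p\in P_u\ \Rightarrow\ (p,q)\in\cB\text{ and }\ell_p=\ell_u\text{ on the support of }q.
\end{equation}
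In a regular game \eqref{eq:same} and (R2) give $P_{p^*}=\{p^*\}$, so the pair in (R1) is critical.

\begin{lemma}\label{lem:critical}
The maximum in \eqref{eq:sigma} is attained and positive, and a critical pair exists. For any critical pair there is $\zeta\in[0,\infty)^\cJ$ such that
\begin{equation}\label{eq:dual}
\|\ell_i-\ell_{p^*}\|_{q^*}^2+2\zeta\cdot(\ell_i-\ell_{p^*})\ge\sigma^2\qquad(i\in\cI),
\end{equation}
and $\zeta\cdot\ell_a=0$ whenever $\sum_ia_i=0$ and $a$ vanishes off the support of $p^*$.
\end{lemma}

\begin{proof}
If $u_n\to u$, then $u_n\ge(1-\eta_n)u$ for some $\eta_n\downarrow0$. For $p\in P_u$, the vector $u_n+(1-\eta_n)(p-u)$ lies in $P_{u_n}$ and tends to $p$. Hence $V$ is upper semicontinuous and has a maximizer $(u,q)$ on the compact set $\cB$. Let $p$ attain the minimum defining $V(u,q)$. Then $(p,q)$ is critical by \eqref{eq:same} and $P_p\subset P_u$.

Suppose that $\sigma=0$, and let $q$ have full support. Then $\ell_u$ is a row of $\ell$ for every best response $u$ to $q$. These vectors form a finite convex set, so there is only one. The interior of $\Delta_\cJ$ is connected, so the same row is best for every $q$. This row is dominant, a contradiction.

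Linear programming duality for $V(p^*,q^*)$ gives \eqref{eq:dual}. For small $a$ as in the statement put $u=p^*+a$, so that $(u,q^*)\in\cB$. For $p\in P_u$, \eqref{eq:same} and \eqref{eq:dual} give
\[
\sum_ip_i\|\ell_i-\ell_u\|_{q^*}^2=\sum_ip_i\|\ell_i-\ell_{p^*}\|_{q^*}^2-\|\ell_a\|_{q^*}^2\ge\sigma^2-2\zeta\cdot\ell_a-\|\ell_a\|_{q^*}^2.
\]
Since $V(u,q^*)\le\sigma^2$ for all such $a$, the linear term vanishes.
\end{proof}

\begin{proposition}\label{prop:generic}
Fix $\cI$ and $\cJ$. Outside a closed null set, every matrix without a dominant row is regular.
\end{proposition}

\begin{proof}
We use two standard facts \cite{BCR}: a semialgebraic function is differentiable outside a semialgebraic set with empty interior, and the closure of such a set is null. The function $\hat v(\ell):=\max_\cB v$ is semialgebraic. So we may assume that $\hat v$ is differentiable at $\ell$. We may also assume that $(\ell_{ij}-\ell_{i_0j})_{i\in B\setminus\{i_0\},\,j\in J}$ has full rank for all $i_0\in B\subset\cI$ and $J\subset\cJ$. Note that $\hat v\ge\sigma^2>0$.

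Let $(p,q)$ be a maximizer, $B$ the set of pure best responses to $q$, and $J$ the support of $q$. The above matrix annihilates $q$, so it has full row rank. This is (R2).

Let $\Sigma$ be the covariance matrix of $\ell_i$ for $i\sim p$. Then $\Sigma q=0$. Take $M_t:=\mathrm{Id}+te_ke_j^{\top}$, where $k=j$ or $k\in J$. For small $|t|$, the normalization of $M_t^{-1}q$ is a mixed action to which $p$ is a best response in the game $\ell M_t$. The value of $v$ at this pair is at most $\hat v(\ell M_t)$, with equality at $t=0$. Differentiating it gives
\[
G_{kj}:=\frac{d}{dt}\hat v(\ell M_t)\Big|_{t=0}=q_j(2\Sigma_{kj}-\Sigma_{kk}+\hat v).
\]
The numbers $G_{kj}$ do not depend on the maximizer. Now $G_{kk}=q_k(\Sigma_{kk}+\hat v)$ determines $J$, and for $k\in J$ the sum $\sum_jG_{kj}=\hat v-\Sigma_{kk}$ determines $\Sigma_{kk}$. Hence $q$ is unique. By (R2) the function
\begin{equation}\label{eq:quad}
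v(u,q)=\sum_iu_i\|\ell_i-\ell_p\|_q^2-\|\ell_u-\ell_p\|_q^2
\end{equation}
is strictly concave on the best responses $u$, so $p$ is unique too. This is (R1).

Moreover $|B|=|J|$. Otherwise $q$ could be moved in both directions along a line without changing $B$, and since $v(p,\cdot)$ is affine this contradicts (R1). By \eqref{eq:quad} we have $\|\ell_i-\ell_p\|_q^2\le\hat v$ on $B$, with equality on the support $\cT$ of $p$.

Fix $\cT,B,J$ and $i\in B\setminus\cT$. The matrices considered so far which have these data, and equality at $i$, form a semialgebraic set. For a matrix in this set, $q$ spans the kernel of the difference matrix, and $\ell_p$ is the circumcentre in $L^2(q)$ of the rows in $\cT$. Moving $\ell_i$ slightly towards $\ell_p$ changes neither the kernel nor the circumcentre, but destroys the equality. So the set has empty interior, which proves (R3).
\end{proof}

\subsection{One round of the game}
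From now on we rescale $\ell$ so that $\sigma=1$, and fix a critical pair. Let $\cT$ be the support of $p^*$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(q^*)$. Let $m-1\ge1$ be the dimension of the span of $\{\ell_i-\ell_{p^*}\mid i\in\cT\}$ in $L^2(q^*)$, and put
\[
\kappa:=(m-1)/2.
\]
Among the vectors $a$ supported on $\cT$ with $\sum_ia_i=0$, choose a subspace $E$ which $a\mapsto\ell_a$ maps bijectively onto this span. In a regular game $m$ is the order, and $E$ contains all such vectors.

Define $a^j\in E$ by $\langle\ell_{a^j},\ell_a\rangle=\ell_{aj}$ for all $a\in E$, and let $h_j:=\|\ell_{a^j}\|$. Expanding in an orthonormal basis gives
\begin{equation}\label{eq:trace}
\sum_jq_j^*h_j^2=m-1=2\kappa.
\end{equation}
The exponent $m$ enters both halves of the proof through this identity.

\begin{lemma}\label{lem:round}
{\rm(a)} Let $L>0$ and $0<\theta\le2/L$. For all $u$ and $q$ there is $p$ with
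\[
\E_{p,q}\Big[y^u+\frac\theta2(y^u)^2\Big]\le\frac\theta2\big(V(u,q)-Lr(u,q)\big)+KL\theta^2.
\]
{\rm(b)} Let $u=p^*+a\in\Delta_\cI$ with $a\in E$, and let $0<\theta\le c$. There is $q$ with $|q-q^*|\le K\theta$ such that for all $p$
\[
\E_{p,q}\Big[y^u+\frac\theta2(y^u)^2\Big]\ge\frac\theta2\big(1-\|\ell_a\|^2\big)-K\theta^2.
\]
\end{lemma}

\begin{proof}
For (a), give weight $L\theta/2$ to a best response to $q$, and the remaining weight to a minimizer in $V(u,q)$.

For (b), let $\tilde q_j:=q_j^*(1+\theta\ell_{aj})+\theta\zeta_j$ and $f_i:=\ell_i-\ell_{p^*}$. Since $q^*\cdot(\ell_i-\ell_u)\ge0$ and $\zeta\cdot\ell_a=0$,
\[
\sum_j\tilde q_j\Big(y^u_{ij}+\frac\theta2(y_{ij}^u)^2\Big)\ge\theta\Big(\zeta\cdot f_i+\langle\ell_a,f_i-\ell_a\rangle+\frac12\|f_i-\ell_a\|^2\Big)-K\theta^2.
\]
The bracket on the right equals $\zeta\cdot f_i+(\|f_i\|^2-\|\ell_a\|^2)/2$. Apply \eqref{eq:dual} and divide $\tilde q$ by its mass $1+O(\theta)$.
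\end{proof}

Both players will measure the distance to a boundary in the following way. Let $\cU\subset\Delta_\cI$ be a compact set containing $p^*$, and let $s:\cU\to[1/2,1]$ be continuous with $s(p^*)=1$. For a vector $D\in\mathbb{R}^\cI$ of gaps put
\begin{equation}\label{eq:gauge}
\Gamma(D):=\min_{u\in\cU}\frac{u\cdot D}{s(u)}.
\end{equation}
This function is Lipschitz, $\Gamma(D)\le p^*\cdot D$, and $\Gamma(D+b\one)\ge\Gamma(D)+b$ for $b\ge0$. If $u$ attains the minimum in \eqref{eq:gauge}, then
\begin{equation}\label{eq:first}
\Gamma(D)-\Gamma(D+b\one-g_{ij})\ge\frac{y^u_{ij}-b}{s(u)}.
\end{equation}

\section{Validity}\label{sec:validity}
In Sections \ref{sub:penalty}--\ref{sub:force} the game is regular and we prove \eqref{eq:validity}. In Section \ref{sub:all} we prove \eqref{eq:all}.

\subsection{A convex penalty on mixed actions}\label{sub:penalty}
For a differentiable function $w$ write $B_w(u',u):=w(u')-w(u)-\nabla w(u)\cdot(u'-u)$.

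\begin{lemma}\label{lem:w}
There are $L>0$ and a convex $C^1$ function $w:\Delta_\cI\to[0,1/2]$ with $w(p^*)=0$ such that for all $u$ and $q$
\begin{equation}\label{eq:slack}
v(u,q)-Lr(u,q)\le1-w(u)-c|q-q^*|-c|u-p^*|^4.
\end{equation}
If $u,u+d\in\Delta_\cI$ lie within distance $\eta\in(0,2]$ of $p^*$, then $|\nabla w(u)|\le K\sqrt\eta$ and
\begin{equation}\label{eq:bregman}
B_w(u+d,u)\ge\frac{\|\ell_d\|^2}{1+K\eta}+\frac c{\sqrt\eta}\sum_{i\notin\cT}d_i^2.
\end{equation}
In particular $B_w(u+d,u)\ge c|d|^2$.
\end{lemma}

\begin{proof}
Put $\delta:=\|\ell_u-\ell_{p^*}\|$ and $\nu:=\sum_{i\notin\cT}u_i$. For a small $\epsilon>0$ let
\[
w(u):=2\epsilon\big(\sqrt{\epsilon^2+\delta^2}-\epsilon\big)+\epsilon\sum_{i\notin\cT}u_i^{3/2}.
\]
The second derivative of the first term in the direction $d$ is at least $2(1+\delta^2/\epsilon^2)^{-3/2}\|\ell_d\|^2$. That of $u_i^{3/2}$ is $\frac34u_i^{-1/2}d_i^2$. This gives \eqref{eq:bregman}, and the bound on the gradient is immediate. By (R2), $\|\ell_d\|+\sum_{i\notin\cT}|d_i|$ is a norm on $\{d\mid\sum_id_i=0\}$. This gives the last claim, and also $|u-p^*|^4\le K(\delta^4+\nu)$.

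On each polytope $\{q\mid i\text{ is a best response to }q\}$, the function $v-Lr+c|q-q^*|$ is convex in $q$. So \eqref{eq:slack} needs to be checked for finitely many $q$ only. For each of them other than $q^*$, (R1) and compactness give $v-Lr\le1-c_0$ for all $u$, with $L$ large and $c_0>0$ small. This suffices when $\epsilon$ and $c$ are small.

For $q=q^*$ and large $L$, \eqref{eq:quad} and (R3) give $v-Lr\le1-\delta^2-c_0\nu$. The first term of $w$ equals $\delta^2-(\sqrt{\epsilon^2+\delta^2}-\epsilon)^2\le\delta^2-c\delta^4$, and the second is at most $\epsilon\nu$. Taking $\epsilon\le c_0/2$ proves \eqref{eq:slack}.
\end{proof}

\subsection{Reduction to one dimension}
We use \eqref{eq:gauge} with $\cU=\Delta_\cI$ and $s=1-w$. The position of $S$ relative to the boundary $\beta\sqrt n$ is
\[
x(n,\beta,S):=\beta-\frac{\Gamma(\beta\sqrt n\,\one-S)}{\sqrt n}.
\]
It is non-increasing in $\beta$, and $x(n,\beta,0)=0$. Fix $n$, $S$ and $1\le\beta\le\ln n$, and write
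\[
x=x(n,\beta,S),\quad\gamma=\beta-x,\quad x'=x(n+1,\beta,S+g_{ij}),\quad\xi=\sqrt{n+1}\,x'-\sqrt n\,x.
\]
Since $\Gamma$ is Lipschitz, $|\xi|\le K$.

\begin{lemma}\label{lem:step}
There are $A_0,K_0\ge1$ such that for large $n$ and every $\alpha\in(0,\beta]$ with $\alpha\gamma\ge A_0$,
\[
\val\Big[\sqrt n\,\xi+\frac\alpha2\xi^2\Big]\le\frac\alpha2+\frac\kappa{2\gamma}+\frac{K_0}{\gamma(\alpha\gamma)^{1/7}}+n^{-1/5}.
\]
\end{lemma}

\begin{proof}
Let $D=\beta\sqrt n\,\one-S$ and $b=\beta(\sqrt{n+1}-\sqrt n)$. Let $\Gamma=\Gamma(D)$ and $\Gamma'=\Gamma(D+b\one-g_{ij})$ be attained at $u$ and $u'=u+d$, and put $y=y^u_{ij}$. Then $\xi=b+\Gamma-\Gamma'$ and $1/\Gamma=1/(\gamma\sqrt n)\le\beta/\sqrt n$.

The convex function $u''\mapsto u''\cdot D-\Gamma s(u'')$ has its minimum $0$ at $u$. So its value at $u'$ is at least $\Gamma B_w(u',u)$, and
\begin{equation}\label{eq:upper}
s(u')(\Gamma-\Gamma')\le y-b-\ell_{dj}-\Gamma B_w(u',u).
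\end{equation}
Comparison with \eqref{eq:first} gives $\Gamma B_w(u',u)\le K|d|$, and therefore $|d|\le K/\Gamma$.

Let $\eta:=\max(|u-p^*|,|u'-p^*|,1/\Gamma)$. The vector $d$ is within $K\sum_{i\notin\cT}|d_i|$ of $E$, so $|\ell_{dj}|\le h_j\|\ell_d\|+K\sum_{i\notin\cT}|d_i|$. By \eqref{eq:bregman} and completion of squares,
\[
|\ell_{dj}|-\Gamma B_w(u',u)\le\frac{h_j^2/4+K\sqrt\eta}\Gamma.
\]
Also $|s(u')-s(u)|\le K\sqrt\eta/\Gamma$ and $1-s(u')\le K\eta$. With $s=s(u)$, \eqref{eq:first} and \eqref{eq:upper} thus give
\[
0\le\Gamma-\Gamma'-\frac{y-b}s\le\frac{h_j^2}{4\Gamma}+\frac{K|u-p^*|^{1/2}}\Gamma+\frac K{\Gamma^{3/2}}.
\]
In particular $\xi=y/s+O(\beta/\sqrt n)$. Putting $\theta=\alpha/(s\sqrt n)$, we obtain
\[
\sqrt n\,\xi+\frac\alpha2\xi^2\le\frac{\sqrt n}s\Big(y+\frac\theta2y^2\Big)-\frac\beta2\Big(\frac1s-1\Big)+\frac{h_j^2}{4\gamma}+\frac{K|u-p^*|^{1/2}}\gamma+\frac{K\beta^2}{n^{1/4}}.
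\]
Given $q$, reply as in Lemma \ref{lem:round}(a). By \eqref{eq:slack} and \eqref{eq:trace}, the expectation of the right-hand side is at most
\[
\Big(\frac\alpha{2s}-\frac\beta2\Big(\frac1s-1\Big)\Big)+\frac\kappa{2\gamma}+\Big(\frac K\gamma-c\alpha\Big)|q-q^*|+\Big(\frac{K|u-p^*|^{1/2}}\gamma-c\alpha|u-p^*|^4\Big)+n^{-1/5}.
\]
The first term is at most $\alpha/2$ because $\alpha\le\beta$. The third is non-positive for large $A_0$. Maximizing the fourth over $|u-p^*|$ gives $K_0\gamma^{-1}(\alpha\gamma)^{-1/7}$.
\end{proof}

\subsection{Strategy forcing the validity}\label{sub:force}
Lemma \ref{lem:step} compares $x$, in the time $\ln n$, with a diffusion of drift $-x/2+\kappa/(2(\beta-x))$. We use an approximate scale function of this diffusion, in the spirit of Motoo's proof \cite{Motoo} of Kolmogorov's test.

Let $K_1:=4K_0+2$ and $A:=4(A_0+\kappa+K_1)$, and let $\beta$ be large. For $1\le x\le\beta-A/\beta$ and $\gamma=\beta-x$ define
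\[
\alpha_\beta(x):=x-\frac\kappa\gamma-\frac{K_1}{\gamma(x\gamma)^{1/7}}.
\]
In this range $x\gamma\ge A/2$. Hence $x/2\le\alpha_\beta\le x$, $\alpha_\beta\gamma\ge A_0$ and $|\alpha_\beta'|\le K\beta^2$. The integral of $x^{-1/7}\gamma^{-8/7}$ over the range is bounded, as one sees by splitting it at $\beta/2$. So
\begin{equation}\label{eq:scale}
\int_1^x\alpha_\beta=\frac{x^2}2+\kappa\ln\frac{\beta-x}\beta+O(1).
\end{equation}
Fix a smooth non-decreasing function $\chi$ which equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. For $x\le\beta-A/\beta$ put
\[
F_\beta(x):=\int_2^{\max(x,2)}\chi(z)\exp\Big(\int_1^z\alpha_\beta\Big)dz,\qquad\Phi_\beta(x):=\beta^me^{-\beta^2/2}F_\beta(x).
\]

\begin{lemma}\label{lem:Phi}
For large $\beta$ the following hold.
\begin{enumerate}
\item[\rm(a)] $\Phi_\beta(\beta-2A/\beta)\ge c$.
\item[\rm(b)] $\Phi_{\beta'}(x)\le\Phi_\beta(x)$ if $\beta'\ge\beta$ and $x\le\beta-A/\beta$.
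\item[\rm(c)] $\val\Phi_\beta(x')\le\Phi_\beta(x)+K\beta^me^{-\beta^2/2}/n$ if $\beta\le\ln n$ and $x\le\beta-2A/\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:scale}, $F_\beta'\ge c\beta^{-2\kappa}e^{\beta^2/2}$ on $[\beta-3A/\beta,\beta-2A/\beta]$. Integrate, and use $2\kappa+1=m$.

(b) We have $\partial_\beta\alpha_\beta\le(\kappa+2K_1)/\gamma^2$, so $\partial_\beta\int_1^z\alpha_\beta\le(\kappa+2K_1)\beta/A\le\beta/2$. The logarithmic derivative of $\beta^me^{-\beta^2/2}$ is at most $-\beta/2$.

(c) If $x\le1$, then $x'\le2$ and $\Phi_\beta(x')=0$. Otherwise
\[
x'-x=\frac\xi{\sqrt n}-\frac x{2n}+O(n^{-3/2}).
\]
With $\alpha=\alpha_\beta(x)$ we have $F_\beta''(x)=\alpha F_\beta'(x)+O(1)$. Between $x$ and $x'$ we have $|F_\beta'''|\le K\beta^2(1+F_\beta'(x))$. Taylor's formula gives
\[
F_\beta(x')-F_\beta(x)\le\frac{F_\beta'(x)}n\Big[\sqrt n\,\xi+\frac\alpha2\xi^2-\frac x2+\frac{K\beta^2}{\sqrt n}\Big]+\frac Kn.
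\]
By Lemma \ref{lem:step}, the value of the bracket is at most
\[
\frac{2K_0-K_1/2}{\gamma(x\gamma)^{1/7}}+2n^{-1/5}\le-\beta^{-9/7}+2n^{-1/5}\le0.\qedhere
\]
\end{proof}

Now let $I_m(\psi)<\infty$, and put $\beta_n:=\min(\psi(n),\ln n)$. Then $\beta_n\uparrow\infty$ and $\sum_n\beta_n^me^{-\beta_n^2/2}/n<\infty$. Learner starts at a large time $N$ and proceeds as follows.
\begin{quote}
1. Put $x_n:=x(n,\beta_n,S_n-S_N)$ for $n\ge N$.\\
2. While $x_n\le\beta_n-2A/\beta_n$, play in round $n+1$ a mixed action attaining the value in Lemma \ref{lem:Phi}(c), with $\beta=\beta_n$ and $S=S_n-S_N$.\\
3. At the first time $\tau$ when this inequality fails, replace $N$ by $\tau$ and return to 1.
\end{quote}
Let $W_n:=\Phi_{\beta_n}(x_n)$ for $N\le n\le\tau$, so that $W_N=0$. Since $x(n,\beta,S)$ is non-increasing in $\beta$, Lemma \ref{lem:Phi}(b) and (c) give
\[
\E[W_{n+1}\mid\cF_n]\le W_n+K\beta_n^me^{-\beta_n^2/2}/n\qquad(N\le n<\tau).
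\]
By (a), $W_\tau\ge c$. Therefore, against every strategy of Reality,
\[
\Pb(\tau<\infty\mid\cF_N)\le K\sum_{n\ge N}\beta_n^me^{-\beta_n^2/2}/n\le\frac12.
\]
So almost surely Step 3 occurs only finitely often. After its last occurrence $\Gamma\ge2A\sqrt n/\beta_n$ for all $n$. Taking for $u$ the vertices of $\Delta_\cI$ in \eqref{eq:gauge}, we obtain
\[
R_n\le R_N+\beta_n\sqrt n-A\sqrt n/\beta_n<\sqrt n\,\psi(n)\quad a.a.
\]
This proves \eqref{eq:validity}.

\subsection{Upper bound for an arbitrary game}\label{sub:all}
We now drop regularity. The next lemma says that the variance is close to its maximum only when the mean losses $\ell_{uj}$ are close to one of finitely many numbers.

\begin{lemma}\label{lem:finite}
There are $L>0$ and a finite set $\cC\subset\mathbb{R}$ such that for all $u$ and $q$
\[
V(u,q)+\sum_jq_j\dist(\ell_{uj},\cC)^2\le1+Lr(u,q).
\]
\end{lemma}

\begin{proof}
Let $\Lambda(u,q):=\min_{p\in P_u}\sum_ip_i\|\ell_i\|_q^2$. For $p\in P_u$ we have $\sum_jq_j|\ell_{uj}-\ell_{pj}|\le r(u,q)$. Expanding the square in $V$, we see that $V$ differs from $\Lambda-\|\ell_u\|_q^2$ by at most $Kr$. So it suffices to prove the inequality with $\Lambda-\|\ell_u\|_q^2$ in place of $V$.

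The normals of the constraints defining $P_u$ do not depend on $u$. Hence the edges of all these polytopes are parallel to finitely many vectors $a$. Cut $\Delta_\cJ$ into polytopes according to the signs of the linear forms $q\mapsto\sum_ia_i\|\ell_i\|_q^2$ and $q\mapsto q\cdot(\ell_i-\ell_k)$. A vertex of $P_u$ which is optimal at a relative interior point of a piece is optimal on the whole piece. So $\Lambda(u,\cdot)$ and $r(u,\cdot)$ are affine on each piece, for every $u$. Only the finitely many vertices $q$ of the pieces need to be treated, and we may treat them one at a time, enlarging $L$ and $\cC$.

Fix $q$. By duality, $\Lambda(\cdot,q)$ is the maximum of finitely many affine functions $\Lambda_k$. Let $u^k$ maximize the concave quadratic $\Lambda_k(u)-\|\ell_u\|_q^2$ on the face $\{u\mid r(u,q)=0\}$. The maximum is at most $\sigma^2=1$. By first-order optimality, on this face
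\[
\Lambda_k(u)-\|\ell_u\|_q^2\le1-\|\ell_u-\ell_{u^k}\|_q^2.
\]
Put all entries of the vectors $\ell_{u^k}$ into $\cC$. Then the required inequality holds on the face. It extends to all $u$ with a large $L$, since its left-hand side is Lipschitz in $u$ and $r(u,q)$ is at least $c$ times the distance to the face.
\end{proof}

Learner will use a potential of follow-the-regularized-leader type, with a regularizer which is strongly curved only near $\cC$. For $\vartheta\in[0,\infty)^\cI$, $j\in\cJ$ and $\mu\in\cC$ write $x=\sum_i\vartheta_i$ and $z_{j\mu}=\ell_{\vartheta j}-\mu x$, so that $|z_{j\mu}|\le Kx$. Let
\[
\omega(t):=\int_0^t\arctan,\qquad G(\vartheta):=\frac{x^2}2+x^{2/3}+32\sum_{j,\mu}\omega\big(z_{j\mu}x^{-1/3}\big).
\]
Along a line with velocities $\dot x,\dot z$, the second derivative of $\omega(zx^{-1/3})$ is
\[
\frac{(\dot z-z\dot x/(3x))^2}{x^{2/3}+z^2}+\arctan(zx^{-1/3})\Big(\frac{4z\dot x^2}{9x^{7/3}}-\frac{2\dot x\dot z}{3x^{4/3}}\Big).
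\]
Here the first numerator is at least $\dot z^2/2-K\dot x^2$. Also $x^{-4/3}|\dot x\dot z|\le x^{-1/3}(\dot x^2+\dot z^2/x^2)$, and $x^{-2}\le K/(x^{2/3}+z^2)$ for $x\ge1$. So there is $x_0\ge1$ such that
\begin{equation}\label{eq:G}
\ddot G\ge\frac{\dot x^2}2+8\sum_{j,\mu}\frac{\dot z_{j\mu}^2}{x^{2/3}+z_{j\mu}^2}\qquad(x\ge x_0).
\end{equation}
For large $n$ define
\[
\Theta_n:=\{\vartheta\mid x_0\le x\le n^{1/10}\},\qquad H_n(S):=\max_{\vartheta\in\Theta_n}\Big(\frac{\vartheta\cdot S}{\sqrt n}-G(\vartheta)\Big).
\]

\begin{lemma}\label{lem:H}
For large $n$ and all $S$, we have $\val e^{H_n(S+g)}\le e^{H_{n-1}(S)}+K/n$.
\end{lemma}

\begin{proof}
Let $\vartheta$ attain $H:=H_n(S)$, and put $u=\vartheta/x$ and $\lambda=x/\sqrt n$. Given $(i,j)$, take $\mu\in\cC$ nearest to $\ell_{uj}$ and write $z=z_{j\mu}$. Then $|z|=x\dist(\ell_{uj},\cC)$. For $\vartheta'\in\Theta_n$ let $\Delta x,\Delta z$ be the changes of $x,z$. By the optimality of $\vartheta$,
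\[
\frac{\vartheta'\cdot(S+g_{ij})}{\sqrt n}-G(\vartheta')\le H+\lambda y^u_{ij}+\Psi(\vartheta'),\qquad\Psi(\vartheta'):=\frac{(\ell_{ij}-\mu)\Delta x-\Delta z}{\sqrt n}-B_G(\vartheta',\vartheta).
\]
If $\max(|\Delta x|,|\Delta z|)\le1$, then \eqref{eq:G} gives $B_G\ge(\Delta x)^2/4+(\Delta z)^2/(x^{2/3}+z^2)$, and hence
\[
\Psi\le\frac1n\Big(K+\frac{x^{2/3}+z^2}4\Big).
\]
Where this maximum equals $1$, we have $\Psi\le Kn^{-1/2}-cn^{-1/5}<0$. Since $\Psi$ is concave and $\Psi(\vartheta)=0$, the displayed bound holds on all of $\Theta_n$.

Now expand the exponential, noting that $\lambda^3\le1/n$. Reply to each $q$ by Lemma \ref{lem:round}(a) with $\theta=\lambda$, and use Lemma \ref{lem:finite}. This gives
\begin{equation}\label{eq:expH}
\val e^{H_n(S+g)}\le e^H\Big(1+\frac{x^2/2+x^{2/3}/4+K}n\Big).
\end{equation}
Fix $x_1\ge2x_0$ with $x_1^{2/3}\ge12K$ for this $K$.
\begin{description}
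\item[Case 1] $x\ge x_1$. Then $\vartheta^-:=\vartheta\sqrt{1-1/n}\in\Theta_{n-1}$, and
\[
H_{n-1}(S)\ge H+G(\vartheta)-G(\vartheta^-)\ge H+\frac{x^2/2+x^{2/3}/3}n.
\]
The claim follows from \eqref{eq:expH}.
\item[Case 2] $x<x_1$. Comparing $\vartheta$ with $2\vartheta\in\Theta_n$ gives $\vartheta\cdot S/\sqrt n\le G(2\vartheta)$, so $H\le K$. Thus the right-hand side of \eqref{eq:expH} is at most $e^H+K/n$. Since $\vartheta\in\Theta_{n-1}$, we have $H_{n-1}(S)\ge H-(|H|+K)/n$. Hence $e^{H_{n-1}(S)}\ge e^H-K/n$.\qedhere
\end{description}
\end{proof}

Let Learner attain the value in Lemma \ref{lem:H} in all large rounds, and put $b_n:=1/(\ln n\,(\ln_2n)^2)$. Then $b_ne^{H_n(S_n)}+K\sum_{k>n}b_k/k$ is a non-negative supermartingale. So almost surely $H_n(S_n)\le\ln_2n+2\ln_3n+O(1)$. Take for $\vartheta$ a coordinate vector multiplied by $x=\sqrt{2\ln_2n}$. As $G(\vartheta)\le x^2/2+Kx^{2/3}$, we obtain $xR_n/\sqrt n\le x^2+Kx^{2/3}$ $a.a.$ This proves \eqref{eq:all}.

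\section{Sharpness}\label{sec:sharpness}
Regularity is not needed in this section. The following proposition contains \eqref{eq:sharpness}. Since $m\ge2$ for every critical pair, it also completes the proof of Theorem \ref{th:all}.

\begin{proposition}\label{prop:sharp}
Let $m$ be associated with a critical pair as in Section \ref{sec:prelim}. If $I_m(\psi)=\infty$, then Reality can force $R_n\ge\sqrt n\,\psi(n)$ $i.o.$
\end{proposition}

Put $Y_n:=p^*\cdot S_n$. Reality attacks the boundary $\beta\sqrt n$ in two stages. She first brings $Y_n$ halfway to it, and then aims at one of its tangent lines. The factor $\beta^{m-1}$ is gained in the second stage. Throughout, $\beta$ is large.

\subsection{Mixture of exponential processes for reaching half of the boundary}
The first stage uses the mixture method of Robbins and Siegmund \cite{RS}. Given a starting time $N\ge1$, put
\[
T:=K_2\beta^{-1}e^{\beta^2/8},\qquad N':=\lceil Ne^{2\beta^2+2T}\rceil,\qquad\tau:=\min\{n\ge N\mid Y_n\ge\beta\sqrt n/2\}.
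\]

\begin{lemma}\label{lem:half}
For a suitable constant $K_2$, Reality has a strategy with $|q_{n+1}-q^*|\le K\beta/\sqrt n$ for $N\le n<\min(\tau,N')$ such that
\[
\Pb(\tau<N'\mid\cF_N)\ge c\quad\text{on the event }\{Y_N\ge-e^{\beta^2}\sqrt N\}.
\]
\end{lemma}

\begin{proof}
We may assume $\tau>N$. Let $\lambda_1=e^{-\beta^2}/\sqrt N$, $\lambda_0=\lambda_1e^{-T}$ and $\varrho=1-\beta^{-2}$, so that $N'=\lceil\lambda_0^{-2}\rceil$. Define
\[
M_n:=\int_{\lambda_0}^{\lambda_1}e^{\lambda Y_n-\varrho\lambda^2n/2}\,\frac{d\lambda}\lambda.
\]
At time $n<\min(\tau,N')$ let $\pi$ be the measure $e^{\lambda Y_n-\varrho\lambda^2(n+1)/2}d\lambda/\lambda$ on $[\lambda_0,\lambda_1]$. Reality plays as in Lemma \ref{lem:round}(b), with $a=0$ and $\theta=\int\lambda^2d\pi/\int\lambda\,d\pi\le\lambda_1$. Expanding $M_{n+1}=\int e^{\lambda(Y_{n+1}-Y_n)}d\pi$ gives
\[
\E[M_{n+1}\mid\cF_n]\ge\int\Big(1+\frac{\lambda^2}2(1-K\lambda_1)\Big)d\pi\ge\int e^{\varrho\lambda^2/2}d\pi=M_n.
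\]
The number $\theta$ is the mean of a normal law conditioned on $[\lambda_0,\lambda_1]$. This law has centre at most $\beta/\sqrt n$ and variance at most $2/n$, and $\lambda_0\le1/\sqrt n$. Such a mean increases with the centre and with the endpoints, so $\theta\le(\beta+2)/\sqrt n$. This gives the bound on $q_{n+1}$.

On the given event $M_N\ge e^{-2}T$. For $N\le n\le\tau$ we have $Y_n\le\beta\sqrt n/2+K$. So, with $z=\lambda\sqrt n$, the exponential in $M_n$ is at most $2e^{\beta z/2-\varrho z^2/2}$. Splitting at $z=\beta/4$, we see that the range $z\ge1/\beta$ contributes at most $K_3\beta^{-1}e^{\beta^2/8}$, with an absolute constant $K_3$. The range $z<1/\beta$ contributes at most $4T$, and it is empty for $n=N'$. With $K_2=2e^2K_3$, optional stopping at $\min(\tau,N')$ gives
\[
e^{-2}T\le e^{-2}T/2+4T\,\Pb(\tau<N'\mid\cF_N).\qedhere
\]
\end{proof}

\subsection{Crossing a tangent line}
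The replacement of a curved boundary by its tangent is classical, cf.\ \cite{Strassen}.

\begin{lemma}\label{lem:tangent}
Suppose that $\tau\ge e^{\beta^2}$ and $Y_\tau\ge\beta\sqrt\tau/2$. Reality has a strategy with $|q_{n+1}-q^*|\le K\beta^4/\sqrt n$ for $\tau\le n<\beta^6\tau$ such that
\[
\Pb\big(R_n\ge\beta\sqrt n\text{ for some }n\in[\tau,\beta^6\tau]\mid\cF_\tau\big)\ge c\,\beta^{m-1}e^{-3\beta^2/8}.
\]
\end{lemma}

\begin{proof}
We now use \eqref{eq:gauge} with
\[
\cU=\{p^*+a\mid a\in E,\ \|\ell_a\|\le\epsilon\},\qquad s(p^*+a)=1-\|\ell_a\|^2-\|\ell_a\|^4,
\]
where $\epsilon\le1/2$ is so small that $\cU\subset\Delta_\cI$. Let $A\ge2$ be a new constant, chosen below, and put
\[
\lambda:=\frac\beta{2\sqrt\tau},\qquad D_n:=\Big(\frac{\beta^2/2+A}\lambda+\frac{\lambda n}2\Big)\one-S_n,\qquad Z_n:=\lambda\Gamma(D_n).
\]
Then $\lambda\le\beta e^{-\beta^2/2}$ and $Z_\tau\le\lambda p^*\cdot D_\tau\le3\beta^2/8+A$. If $Z_n\le A$, then $u\cdot D_n\le A/\lambda$ for some $u\in\cU$, and
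\[
R_n\ge u\cdot S_n\ge\frac{\beta^2}{2\lambda}+\frac{\lambda n}2\ge\beta\sqrt n.
\]
So Reality has to bring $Z_n$ down to $A$.

Suppose that $A<Z:=Z_n\le\beta^2$. Let $\Gamma=\Gamma(D_n)$ be attained at $u=p^*+a$, and write $\delta=\|\ell_a\|$, $s=s(u)$, $y=y^u_{ij}$ and $\Gamma'=\Gamma(D_n+\lambda\one/2-g_{ij})$. Note that $1/\Gamma=\lambda/Z\le\lambda$. We claim that
\begin{equation}\label{eq:lower}
\Gamma-\Gamma'\ge\xi:=\frac{y-\lambda/2}s+\frac{\lambda h_j^2}{4Z}-\frac{K\lambda\delta}Z-K\lambda^2.
\end{equation}
For $\delta>\epsilon/2$ this follows from \eqref{eq:first}. For $\delta\le\epsilon/2$ put $d:=-a^j/(2\Gamma)$, so that $u+d\in\cU$, $\ell_{dj}=-h_j^2/(2\Gamma)$ and $\|\ell_d\|=h_j/(2\Gamma)$. The smooth function $\phi(u'):=u'\cdot D_n-\Gamma s(u')$ has its minimum $0$ at the relative interior point $u$ of $\cU$. Hence $\phi(u+d)\le\Gamma\|\ell_d\|^2(1+K\delta+K/\Gamma)$, and
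\[
s(u+d)(\Gamma-\Gamma')\ge y-\frac\lambda2-\ell_{dj}-\phi(u+d)\ge y-\frac\lambda2+\frac{h_j^2}{4\Gamma}-\frac{K(\delta+1/\Gamma)}\Gamma.
\]
Since $|s(u+d)-s|\le K(\delta+1/\Gamma)/\Gamma$, we obtain \eqref{eq:lower}.

For $z\ge1$ consider the decreasing function
\[
f(z):=\int_z^\infty t^\kappa\exp(-t+t^{-1/4})\,dt,\qquad\alpha:=\frac{f''(Z)}{|f'(Z)|}=1-\frac\kappa Z+\frac1{4Z^{5/4}}.
\]
As $z\to\infty$ we have $f(z)\sim|f'(z)|\sim z^\kappa e^{-z}$. For large $A$ we have $\alpha\in[1/2,2]$. By \eqref{eq:lower}, Taylor's formula and $\xi=y/s+O(\lambda)$,
\[
f(Z_{n+1})\ge f(Z-\lambda\xi)\ge f(Z)+\lambda|f'(Z)|\Big[\xi+\frac{\lambda\alpha}{2s^2}y^2-K\lambda^2\Big].
\]
Reality plays as in Lemma \ref{lem:round}(b) with $\theta=\lambda\alpha/s$. This respects the bound on $q_{n+1}$, because $\lambda\le\beta^4/\sqrt n$ for $n\le\beta^6\tau$. By \eqref{eq:trace} and $1-\delta^2=s+\delta^4$, the expectation of the bracket is at least $\lambda$ times
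\[
\frac{\alpha-1}{2s}+\frac\kappa{2Z}+\frac{\delta^4}4-\frac{K\delta}Z-K\lambda\ \ge\ \frac1{8Z^{5/4}}-\frac K{Z^{4/3}}-K\lambda.
\]
In the last step we used $1/s-1\le K\delta$ and minimized over $\delta$. These constants do not depend on $A$. Fix $A$ so large that the right-hand side is at least $Z^{-5/4}/16-K\lambda$, which exceeds $\beta^{-3}$. Then
\[
\E[f(Z_{n+1})\mid\cF_n]\ge(1+\lambda^2\beta^{-4})f(Z_n).
\]

We may assume $Z_\tau>A$. Let $\rho$ be the first time $n\ge\tau$ at which $Z_n\le A$, or $Z_n>\beta^2$, or $n=\lfloor\beta^6\tau\rfloor$. Afterwards Reality plays $q^*$. In all cases $Z_\rho\ge A-1$, and in the third case $(1+\lambda^2\beta^{-4})^{\rho-\tau}\ge e^{\beta^2}$. Optional stopping gives
\[
f(3\beta^2/8+A)\le f(Z_\tau)\le f(A-1)\big(\Pb(Z_\rho\le A\mid\cF_\tau)+e^{-\beta^2}\big)+f(\beta^2).
\]
The left-hand side is at least $c\beta^{2\kappa}e^{-3\beta^2/8}$, and the lemma follows.
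\end{proof}

\subsection{Cycles and the strategy forcing the sharpness}
We prove Proposition \ref{prop:sharp}. First replace $\psi(t)$ by $\max(\psi(t),\sqrt{\ln_2t})$ for large $t$. This preserves the divergence of $I_m$. Indeed, either $\psi$ is eventually unchanged, or there are arbitrarily large $t$ with $\psi(t)\le\sqrt{\ln_2t}$, and for those the new integral up to $t$ is at least $c\sqrt{\ln t}$.

Let $l_k$ be the length, measured in $\ln t$, of the interval $J_k:=\{t\ge1\mid k-1<\psi(t)^2\le k\}$. Then
\begin{equation}\label{eq:diverge}
\sum_kl_k\,k^{m/2}e^{-k/2}=\infty.
\end{equation}
For large $k$ take $\beta=\sqrt k$, and let $T_k$ be the corresponding $T$. The set $J_k\cap[e^k,\infty)$ contains at least $(l_k-k)/(4T_k)-2$ disjoint intervals $[N,Ne^{3T_k}]$ with integer $N$. We call them the cycles of level $k$.

In each cycle Reality follows Lemma \ref{lem:half}, and then Lemma \ref{lem:tangent} if $\tau<N'$. Both stages fit into the cycle, since $\beta^6N'\le Ne^{3T_k}$. In all other rounds she plays $q^*$.

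We check the initial condition in Lemma \ref{lem:half}. Since $p^*$ is a best response to $q^*$,
\[
\E[Y_{n+1}-Y_n\mid\cF_n]\ge-K|q_{n+1}-q^*|.
\]
By Azuma's inequality and the Borel--Cantelli lemma, the martingale part of $Y_n$ is almost surely $O(\sqrt{n\ln n})$. At the start $N$ of a cycle of level $k$ we have $\ln N\le e^k$, because $\ln_2N\le\psi(N)^2\le k$. Hence, almost surely, all but finitely many cycles satisfy
\[
Y_N\ge-Kk^2\sqrt N-O(\sqrt{N\ln N})\ge-e^k\sqrt N.
\]
Given the past, such a cycle contains a time with $R_n\ge\sqrt{kn}\ge\sqrt n\,\psi(n)$ with probability at least $ck^{(m-1)/2}e^{-3k/8}$. Since $T_k=K_2k^{-1/2}e^{k/8}$, \eqref{eq:diverge} gives
\[
\sum_k\Big(\frac{l_k-k}{4T_k}-2\Big)k^{(m-1)/2}e^{-3k/8}=\infty.
\]
By L\'evy's conditional Borel--Cantelli lemma, infinitely many cycles succeed almost surely. This proves Proposition \ref{prop:sharp}, and with it Theorems \ref{th:main} and \ref{th:all}.

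\subsection{Freezing a gain with four experts}
It remains to prove Theorem \ref{th:experts}. Change the losses from $0,1$ to $-1,1$, which doubles the regret. Give each expert a label $(a_1,a_2)\in\{-1,1\}^2$, using all four labels. In a round of type $\nu\in\{1,2\}$, Reality draws a sign $\varepsilon$ and gives each expert the loss $-a_\nu\varepsilon$.

Consider a cycle of $2n$ rounds. Let $X_t$ be Learner's loss in its first $t$ rounds, and let $Z^\nu_t$ be the sum of the signs of type $\nu$ in these rounds. The regret within the cycle is
\[
X_{2n}+|Z^1_{2n}|+|Z^2_{2n}|.
\]
Let $\beta\le\ln n$ be large and put $h:=\lceil\beta^{-1/3}\sqrt n\rceil$. Let $\rho$ be the minimum of $n$ and the first time at which $|Z^1_t|=h$. Up to round $\rho$ Reality plays type 1, and at the position $Z^1=z$ she draws $\varepsilon=\pm1$ with probability
\[
\frac{\cos((z\pm1)/h)}{2\cos(z/h)\cos(1/h)}.
\]
After round $\rho$ she plays type 2 with fair signs, which freezes $Z^1$.

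Let $\Pb_0$ be the law of the cycle when the types follow the same rule but all signs are fair. Under $\Pb_0$, $X$ is a simple random walk in the filtration of the game, whatever Learner does. The actual law has the density
\[
\cos(Z^1_\rho/h)\cos(1/h)^{-\rho}\ge\tfrac12e^{\rho/(2h^2)}
\]
with respect to $\Pb_0$, and this density is determined by the first $n$ rounds.

Put $Q(x):=\Pb_0(X_n\ge x\sqrt n)$ and $x:=\beta/\sqrt2$, and suppose that $X_n\ge x\sqrt n$. If $\rho=n$, the density is large. If $\rho<n$, then $|Z^1_{2n}|=h$, so the second half of the cycle has to contribute only $x\sqrt n-h$. Hence the regret within the cycle is at least $\beta\sqrt{2n}$ with probability at least
\begin{equation}\label{eq:experts}
\tfrac12Q(x)\min\big\{e^{n/(2h^2)}Q(x),\ Q(x-\beta^{-1/3})\big\}\ge\exp\Big(-\frac{\beta^2}2+\frac{\beta^{2/3}}3\Big).
\end{equation}
Here we used $Q(x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$, valid for $x\to\infty$ with $x=o(n^{1/6})$ \cite[Section VII.6]{FellerBook}.

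Reality plays consecutive cycles, for large $k$, with $\beta_k^2=2\ln k+\frac12(\ln k)^{1/3}$ and with the time scale $n_k=k^{5k}$ of \cite{SMT}. The right-hand side of \eqref{eq:experts} is then at least $1/k$, so almost surely infinitely many cycles succeed.

The $k$-th cycle starts at a time $N_k=O(n_k/k^5)$. Within a cycle each sign has conditional mean $O(1/h)$, so the total drift of $S$ over the cycle is $O(\beta^{1/3}\sqrt n)$. Together with Azuma's inequality this gives $|S_{N_k}|=O(\sqrt{N_k\ln N_k})=O(\sqrt{n_k}/k)$ almost surely. At the end $N$ of the $k$-th cycle we have $\ln_2N=\ln k+O(\ln_2k)$. Therefore every successful cycle with sufficiently large $k$ ends with
\[
\frac{R_N}{\sqrt N}\ge\beta_k-O(1/k)\ge\sqrt{2\ln_2N+\frac13(\ln_2N)^{1/3}}.
\]
Returning to the losses $0,1$ proves Theorem \ref{th:experts}.

\begin{thebibliography}{99}
\bibitem{Bal} A.~Balsubramani. Adaptive Bayes exactly tracks information over intrinsic time. arXiv:2607.08789, 2026.
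\bibitem{Blackwell} D.~Blackwell. Controlled random walks. In \emph{Proc. International Congress of Mathematicians 1954}, vol.~III, 336--338, 1956.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{CL} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem{CMS} N.~Cesa-Bianchi, Y.~Mansour and G.~Stoltz. Improved second-order bounds for prediction with expert advice. \emph{Machine Learning}, 66:321--352, 2007.
\bibitem{EM} U.~Einmahl and D.~M.~Mason. Some results on the almost sure behavior of martingales. In \emph{Limit Theorems in Probability and Statistics (P\'ecs, 1989)}. North-Holland, 1990.
\bibitem{Erdos} P.~Erd\H{o}s. On the law of the iterated logarithm. \emph{Ann. of Math.}, 43:419--436, 1942.
\bibitem{FH} V.~Fabian and J.~Hannan. On Blackwell's minimax theorem and the compound decision method. \emph{Statistica Sinica}, 7:195--209, 1997.
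\bibitem{Feller43} W.~Feller. The general form of the so-called law of the iterated logarithm. \emph{Trans. Amer. Math. Soc.}, 54:373--402, 1943.
\bibitem{FellerBook} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, vol.~I, 3rd edition. Wiley, 1968.
\bibitem{Hannan} J.~Hannan. Approximation to Bayes risk in repeated play. In \emph{Contributions to the Theory of Games III}, 97--139. Princeton University Press, 1957.
\bibitem{HLPR} N.~J.~A.~Harvey, C.~Liaw, E.~Perkins and S.~Randhawa. Optimal anytime regret with two experts. arXiv:2002.08994, 2020.
\bibitem{MS} J.~Milnor and L.~S.~Shapley. On games of survival. In \emph{Contributions to the Theory of Games III}, 15--45. Princeton University Press, 1957.
\bibitem{Motoo} M.~Motoo. Proof of the law of iterated logarithm through diffusion equation. \emph{Ann. Inst. Statist. Math.}, 10:21--28, 1959.
\bibitem{RST} A.~Rakhlin, K.~Sridharan and A.~Tewari. Online learning: beyond regret. arXiv:1011.3168, 2010.
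\bibitem{RS} H.~Robbins and D.~Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. \emph{Ann. Math. Statist.}, 41:1410--1429, 1970.
\bibitem{SMT} T.~Sasai, K.~Miyabe and A.~Takemura. Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm for self-normalized martingales: a game-theoretic approach. \emph{Ann. Probab.}, 47:1136--1161, 2019.
\bibitem{SV} G.~Shafer and V.~Vovk. \emph{Probability and Finance: It's Only a Game!} Wiley, 2001.
\bibitem{Strassen} V.~Strassen. Almost sure behavior of sums of independent random variables and martingales. In \emph{Proc. Fifth Berkeley Symposium}, vol.~II, part 1, 315--343, 1967.
\end{thebibliography}

\end{document}
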